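\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\TA}{\textsc{ta}\xspace}
\newcommand{\PDA}{\textsc{pda}\xspace}
\newcommand{\TPDA}{\textsc{tpda}\xspace}
\newcommand{\RPDA}{\textsc{rpda}\xspace}
\newcommand{\dtPDA}{dt\textsc{pda}\xspace}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\at}{\operatorname{at}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\term}[1]{\langle#1\rangle}

\title{Equivalence of deterministic timed pushdown automata\\ via variable elimination and ordered atoms}
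\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider deterministic pushdown automata with clocks in the control and on the stack, tested by integer, modular, and fractional constraints.
We prove that their language equivalence is decidable.
This is a common extension of S\'enizergues' theorem on deterministic pushdown automata and of the corresponding result for deterministic timed automata.
The proof goes through deterministic register pushdown automata over a dense linear order, for which we obtain the same result.
Its main tools are the elimination of variables from language equations, one orbit at a time, and a structure theorem for shortest distinguishing words.
\end{abstract}

\section{Introduction}

Timed automata (\TA) are the standard model of real-time systems \cite{AD94}, and pushdown automata (\PDA) play the same role for recursive programs.
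In both models reachability is decidable and language equivalence is not, and in both determinism makes equivalence decidable.
For \TA this follows from a product construction.
For \PDA there is no product, and inclusion stays undecidable \cite{GG66}.
Their equivalence problem was open for three decades before S\'enizergues solved it \cite{Sen01}.

In this paper we treat time and recursion together.
Bouajjani \emph{et al.}~\cite{BER95} added an untimed stack to \TA, and Abdulla \emph{et al.}~\cite{AAS12} gave ages to stack symbols, obtaining \emph{dense-timed pushdown automata} (\dtPDA).
These ages can be removed at the price of nondeterminism \cite{CL15}, but not once fractional parts of clocks can be tested \cite{UM15}.
The \emph{timed pushdown automata} (\TPDA) of Clemente and Lasota \cite{CL18,CL21} subsume these models.
They allow integer, modular, and fractional constraints between global clocks and stack clocks, and their reachability relation is computable.
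Reachability, however, does not tell whether two recursive real-time systems behave in the same way.
To our knowledge, this question has not been settled for deterministic automata with a timed stack, not even for \dtPDA.

\paragraph{Contributions.}
We prove that \emph{language equivalence of deterministic \TPDA is decidable}.
The automata may have any number of global and stack clocks, all the constraints of \cite{CL18}, arbitrary silent stack operations, and silent transitions triggered by the passage of time.
The two automata need not move their stacks in step.

We first replace clocks by registers holding elements of $(\Q,<)$, called \emph{atoms}, and then show that equivalence is decidable for deterministic \emph{register \PDA} (\RPDA) over these atoms.
The second step is the substance of the paper.
One cannot simply restrict the input to a few atoms, because an automaton may require its input to be strictly increasing.
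Nor do the classical proofs carry over.
They regard the lower part of a stack as a finite vector of unknown languages, one for each state, and eliminate the unknowns one by one.
With atoms there are infinitely many states, and a deep stack contains many atoms, so it has too few symmetries for the elimination to terminate.

We overcome this with three ingredients.
First, elimination does terminate if the upper part of the stack depends on the lower part through a fixed finite set of atoms.
Second, some shortest distinguishing word is \emph{narrow}: the order between its atoms can be decomposed along the calls and returns of a single run, although the two automata have unrelated stacks.
We prove this by an alternating sum over perturbations of the word.
Third, a recurrence argument finds, in every very high stack built along a narrow word, a repetitive part to which elimination applies.
The outcome is a computable bound on the length of a shortest distinguishing word.
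The recurrence argument uses compactness, and we obtain no complexity estimate.

\paragraph{Discussion.}
Determinism is needed, and equivalence cannot be replaced by inclusion, already without clocks.
For nondeterministic \RPDA even bisimilarity is undecidable, already with equality tests and an input-driven stack \cite{MRT25}.
Equivalence is known to be decidable for timed models in which the input dictates the stack operations, such as event-clock visibly pushdown automata \cite{TO09}, where a product is available.
If the stack is untimed, one can also take the regions of all clocks of both automata and apply \cite{Sen01}.
Neither method works with independent timed stacks.

The skeleton of our proof comes from the untimed case.
Lemma~\ref{lem:elim} is an equivariant form of Stirling's extension theorem \cite{Sti02}.
Balancing, pivots, stairs, and exposed equations are adapted from the presentation of Jan\v{c}ar \cite{Jan12,Jan14}, which builds on \cite{Sen01,Sti02}.
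We reprove what we need and do not use S\'enizergues' theorem.
The new parts are the narrowness of witnesses and the way it controls the atoms of a stair.
The alternating sum resembles the iterated jumps of Heaviside functions studied by Varchenko and Gelfand \cite{VG87}.
Linear algebra over ordered atoms was applied to equivalence of weighted register automata, without a stack, by Boja\'nczyk \emph{et al.}~\cite{BKM21}.
The idea of storing reset times in registers is taken from \cite{FHL16,CL18}.

\paragraph{Notations.}
We write $\floor t$ and $\{t\}$ for the integer and fractional parts of $t$.
An \emph{automorphism} is an increasing bijection of $\Q$, and $\Aut_S$ is the group of automorphisms that fix a finite set $S$ pointwise.
Automorphisms act on everything built from atoms.
Two tuples are in the same \emph{orbit} when they have the same order type.
Thus tuples of bounded length form finitely many orbits, also under $\Aut_S$, and these orbits can be listed.
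The set of atoms occurring in an object $x$ is $\at x$.
The \emph{slots} of a finite set $P\subseteq\Q$ are the singletons $\{a\}$ with $a\in P$ and the maximal open intervals disjoint from $P$.
We write $\#(P;W)$ for the number of slots of $P$ that meet $W$.
This number is monotone in both arguments, and adding one atom to $P$ increases it by at most $2$.

\section{Language equations and variable elimination}
\label{sec:elim}

Let $A$ be a finite set of \emph{labels} and let $\Sigma=A\times\Q$.
For languages over $\Sigma$, we write $L\approx_h L'$ if they contain the same words of length less than $h$.

Let $\X$ be a possibly infinite set of variables.
A \emph{valuation} $\tau$ assigns a language to each variable, and $\approx_h$ extends to valuations pointwise.
A \emph{term} is a possibly infinite tree.
Its inner nodes are labelled $0$ or $1$ and have one child for each letter of $\Sigma$, and its leaves are labelled by variables.
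A term $E$ denotes a language $E[\tau]$.
A word belongs to it if it leads from the root to an inner node labelled $1$, or if it has the form $uv$ where $u$ leads to a leaf $x$ and $v\in\tau(x)$.
The \emph{equation} $E\doteq_h F$, of \emph{horizon} $h$, holds in $\tau$ if $E[\tau]\approx_h F[\tau]$.
A set of valuations is \emph{definable} if it is the solution set of a possibly infinite system of equations whose horizons are bounded.

A \emph{substitution} is a map $B$ from valuations over $\X$ to valuations over some $\X'$ of the form $(B\tau)(x)=\alpha(E_x[\tau])$, where the $E_x$ are terms over $\X$ and $\alpha$ is an automorphism.
For every term $E$ over $\X'$ we have $E[B\tau]=\alpha(E'[\tau])$, where $E'$ arises from $E$ by renaming letters with $\alpha^{-1}$ and replacing each leaf $x$ by $E_x$.
Hence substitutions compose, and preimages of definable sets are definable with the same horizons.
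Moreover, $\tau\approx_h\tau'$ implies $B\tau\approx_h B\tau'$.

If $\Aut_S$ acts on $\X$, then each $g\in\Aut_S$ acts on valuations as the substitution $(g\tau)(x)=g(\tau(g^{-1}x))$, and $g(E[\tau])=(gE)[g\tau]$.
The \emph{rank} of $\X$ is the number of $\Aut_S$-orbits of $\X\times\X$.

\begin{lemma}[Elimination]
\label{lem:elim}
Let $\X$ have rank less than $N$.
Let $\V$ be a definable $\Aut_S$-invariant set of valuations, $\tau$ a valuation, and $B_1,\dots,B_N$ substitutions, all over $\X$.
Suppose that
\[
B_{i_1}g_1\cdots B_{i_r}g_r\,\tau\in\V
\quad\text{for all } 0\le r<N,\ \ i_1<\dots<i_r,\ \ g_1,\dots,g_r\in\Aut_S .
\]
Then $B_1\cdots B_N\,\tau\in\V$.
\end{lemma}

\begin{proof}
We use induction on $N$.
If $N=1$, then $\X$ is empty and there is only one valuation.
Let $N>1$.

Take an equation $E\doteq_h F$ of a system defining $\V$, and a word $u$ with $|u|<h$ that leads to a node in both trees.
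If both nodes are inner, their labels agree, because $\tau\in\V$.
If one is a leaf $x$ and the other is the root of a subtree $F'\ne x$, we say that $x\doteq_{h-|u|}F'$ is \emph{exposed}.
The system is equivalent to the set of its exposed equations.
If there are none, then $\V$ contains all valuations and we are done.
Otherwise fix an exposed equation $x\doteq_h F$ of maximal horizon.
By maximality, $\V$ is closed under $\approx_h$.
By invariance, all members of $\V$ satisfy $gx\doteq_h gF$ for every $g\in\Aut_S$.

We construct a set $\X'$ of smaller rank, a substitution $\pi$ from valuations over $\X$ to valuations over $\X'$, and a substitution $\rho$ in the other direction, such that
\begin{equation}
\label{eq:retract}
\rho g\pi\tau'\approx_h g\tau'\qquad\text{for all }\tau'\in\V,\ g\in\Aut_S .
\end{equation}
\begin{itemize}
\item If $F$ is not a variable, let $\X'$ be $\X$ without the orbit of $x$, and let $\pi$ be the restriction.
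For each $y$ in this orbit choose $g$ with $gx=y$ and put $F_y=gF$.
Let $\rho\theta$ be the extension of $\theta$ that satisfies $(\rho\theta)(y)=F_y[\rho\theta]$ for all these $y$.
The roots of the $F_y$ are inner nodes, so this extension is unique, and unfolding the $F_y$ shows that $\rho$ is a substitution.
Induction on the length of words gives $\rho\pi\tau'\approx_h\tau'$ for $\tau'\in\V$.
Since $\pi$ commutes with $g$, we get \eqref{eq:retract}.
The orbit of $(x,x)$ has disappeared, so the rank drops.
\item If $F$ is a variable, let $\X'$ be the quotient of $\X$ by the least invariant equivalence relating $x$ and $F$.
Let $\rho$ give each variable the value of its class, and let $\pi$ give each class the value of a chosen representative.
In a member of $\V$, equivalent variables have $\approx_h$-equal values, which gives \eqref{eq:retract}.
The orbits of $(x,x)$ and $(x,F)$ merge, so the rank drops.
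\end{itemize}
Put $B_i'=\pi B_i\rho$ for $i\ge2$, and
\[
\V'=\{\theta \mid \rho g\theta\in\V\text{ and }B_1\rho g\theta\in\V\text{ for all }g\in\Aut_S\}.
\]
This set is definable and invariant.
For $2\le i_1<\dots<i_r$ and $g_1,\dots,g_r\in\Aut_S$, let
\[
\tau'=B_{i_1}g_1\cdots B_{i_r}g_r\tau,\qquad
\theta=B'_{i_1}g_1\cdots B'_{i_r}g_r\pi\tau .
\]
Every such $\tau'$ is in $\V$, so \eqref{eq:retract} yields $\theta\approx_h\pi\tau'$ by induction on $r$.
Consequently $\rho g\theta\approx_h g\tau'$ and $B_1\rho g\theta\approx_h B_1g\tau'$ for every $g$.
If $r<N-1$, both right-hand sides are in $\V$, so $\theta\in\V'$.
The induction hypothesis now shows that $\theta=B_2'\cdots B_N'\pi\tau$ is in $\V'$.
For this $\theta$ we have $B_1\cdots B_N\tau\approx_h B_1\rho\theta\in\V$.
\end{proof}

\section{Deterministic timed pushdown automata}
\label{sec:tpda}

\paragraph{Clock constraints.}
We use the constraints of \cite{CL18}, namely Boolean combinations of
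\[
\floor x-\floor y\le k,\qquad \floor x-\floor y\equiv k \pmod m,\qquad \{x\}\le\{y\},
\]
where $k\in\Z$, $m\ge1$, and each of $x,y$ is a clock or the constant $0$.
They can express the classical constraints $x\le k$ and $x-y\le k$.

\paragraph{The model.}
A \emph{deterministic \TPDA} has a finite input alphabet $A$, a finite stack alphabet $\Gamma$ with a bottom symbol, finite sets $X$ of \emph{global clocks} and $Z$ of \emph{stack clocks}, and finitely many locations, one of which is initial.
There are two kinds of locations.
\begin{itemize}
\item A \emph{waiting} location $\ell$ has a successor $\mathsf{next}(\ell,a)$ for each $a\in A$, and a successor $\mathsf{alarm}(\ell)$.
Some waiting locations are accepting.
\item An \emph{internal} location $\ell$ has finitely many rules $\term{\ell,\gamma,\varphi,\mathsf{op},\ell'}$, where $\gamma\in\Gamma$ and $\varphi$ is a constraint over $X\cup Z$.
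The operation $\mathsf{op}$ is $\mathsf{reset}(Y)$ with $Y\subseteq X$, or $\mathsf{pop}$, or $\mathsf{push}(\gamma',f)$ with $\gamma'\in\Gamma$ and $f:Z\to X\cup\{0\}$.
\end{itemize}
Distinct rules with the same $\ell$ and $\gamma$ have mutually exclusive constraints.
The bottom symbol is never pushed or popped.

\paragraph{Semantics.}
Each stack entry is a symbol with its own valuation of $Z$.
The global clocks and the clocks of the topmost entry are \emph{visible}.
A rule is enabled if $\gamma$ is the topmost symbol and the visible clocks satisfy $\varphi$.
It takes no time, performs $\mathsf{op}$, and passes control to $\ell'$.
A push initialises each clock $z$ of the new entry to the current value of $f(z)$.

A \emph{timed word} is a sequence $(a_1,t_1)\cdots(a_n,t_n)$ with $a_i\in A$ and rational $0\le t_1\le\dots\le t_n$.
The run on it starts at time $0$, with only the bottom symbol on the stack and all clocks equal to $0$.
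Suppose it is in a waiting location $\ell$ at time $t$, and $(a_i,t_i)$ is the first unread letter.
Let $t'>t$ be the first moment at which a visible clock would have an integer value, with $t'=\infty$ if there are no clocks.
If $t'\le t_i$, time advances to $t'$ and control passes to $\mathsf{alarm}(\ell)$.
Otherwise time advances to $t_i$, the letter is read, and control passes to $\mathsf{next}(\ell,a_i)$.
All clocks, visible or not, grow with time.
The run stops when it is in a waiting location and no unread letter is left, and it accepts if this location is accepting.
Two automata are \emph{equivalent} if they accept the same timed words.

\begin{remark}[Comparison with nondeterministic \TPDA]
In \cite{CL18} a push may guess the values of the new clocks, and it is shown that copying global clocks is enough.
We take copying as the definition.
Alarms model silent transitions that fire when a clock reaches a given value; with $\mathsf{alarm}(\ell)=\ell$ the automaton reacts to inputs only.
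Deterministic \dtPDA have one stack clock, initialised to $0$, and classical constraints.
\end{remark}

\begin{example}
Consider well-nested sequences of calls and returns in which the duration of every call has an even integer part.
To recognise them, push a clock $z$ with value $0$ at each call, and test $\floor z\equiv0\pmod 2$ before the matching pop.
The outcome of this test depends on the order between the fractional parts of two timestamps that may be arbitrarily far apart.
\end{example}

\paragraph{Main result.}
\begin{theorem}
\label{thm:timed}
Equivalence of deterministic \TPDA is decidable.
Moreover, given two such automata, one can compute a number $b$ such that, if they are not equivalent, some timed word with at most $b$ letters and duration at most $b$ distinguishes them.
\end{theorem}
Sec.~\ref{sec:reg} reduces the theorem to its counterpart for registers, which is proved in Sec.~\ref{sec:main}.
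Four auxiliary lemmas are proved in the appendix.

\section{From deterministic \TPDA to register \PDA}
\label{sec:reg}

\paragraph{Register PDA.}
A \emph{deterministic \RPDA} reads words over $\Sigma=A\times\Q$.
Its \emph{states} and its stack \emph{cells} consist of an element of a finite set and $k$ registers, each of which is empty or holds an atom.
A \emph{configuration} is a state followed by a word of cells, topmost first, and its \emph{height} is the number of cells.
The state together with the topmost cell is the \emph{top}.
Each top is \emph{silent} or \emph{reading}.
A silent top has one move, and a reading top has one move for each letter.
A move replaces the top by a state and a possibly empty word of cells.
Some reading tops are accepting.

All this data is invariant under automorphisms.
Thus a move depends only on the finite components and on the order type of the atoms in the top and in the letter, and it fills registers by copying these atoms.
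The initial configuration has height $1$ and no atoms, and runs from it never empty the stack.
The language $L(c)$ of a configuration $c$ contains a word if, after the word is read from $c$, silent moves lead to an accepting top.
It is empty if $c$ has height $0$.

\begin{theorem}
\label{thm:reg}
Given two deterministic \RPDA over $(\Q,<)$, one can compute a bound on the length of a shortest word that distinguishes them, if such a word exists.
Hence their equivalence is decidable.
\end{theorem}
The second claim follows from the first, since words of bounded length form finitely many orbits.
The theorem also covers deterministic \RPDA over the cyclic order atoms of \cite{CL18}, as cyclic order is defined from $<$ without quantifiers.

\paragraph{Simulating clocks.}
The \emph{birth} of a clock $x$ at time $t$ is $t-x$, and it does not change when time advances.
We treat the constant $0$ as a clock born at time $t$.
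Let $\iota(x)$ and $\hat x$ be the integer and fractional parts of the birth of $x$.
Then
\[
\floor x=\floor t-\iota(x)-\delta,\qquad \{x\}=\{t\}-\hat x+\delta,
\]
where $\delta=1$ if $\hat x>\{t\}$ and $\delta=0$ otherwise.
Let $m$ be a common multiple of the moduli in the constraints, and let $C$ exceed the absolute value of every constant by at least $2$.
The truth of all constraints is determined by the order type of the atoms $\hat x$ and by the following \emph{table}: the residues of the $\iota(x)$ modulo $m$, and the differences $\iota(x)-\iota(y)$ truncated to $[-C,C]$.
Here $x$ and $y$ range over the visible clocks and $0$.

\begin{lemma}
\label{lem:table}
The table can be maintained deterministically under resets, pushes, pops, and increments of $\floor t$, using finite information in the control and in each stack entry.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:timed}]
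Add two labels $\triangleright$ and $\checkmark$, and let $t_0=0$.
The \emph{encoding} of a timed word starts with $(\triangleright,0)$.
It continues, for $i=1,\dots,n$, with $\floor{t_i}-\floor{t_{i-1}}$ letters $(\checkmark,0)$ followed by $(a_i,\{t_i\})$.
A word is in the orbit of an encoding exactly when the following conditions hold.
The label $\triangleright$ occurs at the first position only, the last label is not $\checkmark$, every $\checkmark$ carries the first atom, and every label from $A$ carries an atom at least as large as the preceding one.
Registers suffice to check this.

From a deterministic \TPDA we build an \RPDA that performs this check and simulates the \TPDA on encodings.
Its state holds the first atom, the last atom read, the fractional part of the simulated time, and $\hat x$ for $x\in X$.
Each cell holds $\hat z$ for the clocks of one stack entry.
Rules are simulated by silent moves, using Lemma~\ref{lem:table}.
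On $\checkmark$ the simulation advances to the next integer time, and on $(a,q)$ it advances to fractional time $q$ and then processes $a$.
The fractional part of the next alarm is always $\hat x$ for a visible clock $x$, so it is available in a register.
Hence the alarms met on the way are also simulated by silent moves.

The \RPDA accepts the union of the orbits of the encodings of accepted timed words.
So two \TPDA are equivalent if and only if their \RPDA are.
The length of an encoding bounds both the number of letters and the duration, and we conclude by Theorem~\ref{thm:reg}.
\end{proof}

\section{Shortest distinguishing words}
\label{sec:main}

This section proves Theorem~\ref{thm:reg}.
Taking a disjoint union, we work with one \RPDA and two initial configurations, which we assume inequivalent.
A \emph{witness} is a word accepted from exactly one of them, and $n$ is the least length of a witness.
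All constants below are computable from the automaton.
We bound $n$ in four steps.
\begin{itemize}
\item[\bf A] We choose a narrow witness of length $n$.
\item[\bf B] We balance the two runs along it, so that both are described by a single run, the pivot path.
\item[\bf C] We show that a high stack on the pivot path has a repetitive part that depends on the rest through boundedly many atoms.
\item[\bf D] We show that such a part contradicts Lemma~\ref{lem:elim}. So the pivot has bounded height, and this bounds $n$.
\end{itemize}

\begin{lemma}
\label{lem:normal}
We may assume that every silent move replaces the top by a state and no cell, and that every reading move produces at most $d$ cells, where $d\ge1$.
\end{lemma}

We write $c\cdot u$ for the configuration reached from $c$ by reading $u$ and then performing all silent moves.
A \emph{head} is a state followed by a nonempty word of cells, regarded as the upper part of a configuration.
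A head $H$ \emph{exits} on $u$ if the run from $H$ on $u$ removes all its cells, and the state at that moment is the \emph{exit state}.
Otherwise $H\cdot u$ is again a head.
An \emph{exit word} of a reading top is a word on which the top exits, but on no proper prefix of which it does.

\begin{lemma}
\label{lem:short}
One can compute $M\ge1$ with the following property.
If $u$ is an exit word of a reading top and $M<|u|\le dM+1$, then this top has a shorter exit word $v$ with the same exit state and $\at v\subseteq\at u$.
\end{lemma}

\paragraph{Stacks as valuations.}
Put $D=dM+1$.
Let $\X$ be the set of pairs $(p,v)$, where $p$ is a state and $v\in\Sigma^*$ has length at most $D$.
A word of cells $\sigma$ determines the valuation $\tau_\sigma(p,v)=v^{-1}L(p\sigma)$.
For a head $H$ and $|v|\le D$ we define a term $\term{H,v}$.
If $H$ exits in state $p$ after the prefix $v_1$ of $v=v_1v_2$, this term is the variable $(p,v_2)$.
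Otherwise its root is an inner node, labelled $1$ if the top of $H\cdot v$ is accepting and $0$ if not, and its subtree along a letter $a$ is $\term{H\cdot v,a}$.
Thus
\[
\term{H,v}[\tau_\sigma]=v^{-1}L(H\sigma).
\]
A nonempty word of cells $\beta$ determines the substitution $(\hat\beta\tau)(p,v)=\term{p\beta,v}[\tau]$, and the empty word determines the identity.
We have $\hat\beta\tau_\sigma=\tau_{\beta\sigma}$.
These definitions are equivariant: $\alpha\tau_\sigma=\tau_{\alpha(\sigma)}$ and $\alpha\hat\beta=\widehat{\alpha(\beta)}\,\alpha$ for every automorphism $\alpha$.

\subsection*{(A) The witness is narrow}

For a word $w$ we write $w(r,r']$ for its factor at positions $r+1,\dots,r'$.
Put $K_0=(d+3)k$ and $K=5(K_0+1)$.
An interval of positions is \emph{narrow} if it has a \emph{separator}: a set $\Theta$ of at most $K$ atoms such that no open slot of $\Theta$ contains both an atom from a position inside the interval and an atom from a position outside.

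\begin{lemma}
\label{lem:narrow}
There is a witness $w$ of length $n$ such that for all $0\le r\le r'\le n$ there are $r^-\le r\le s\le r'\le r^+$ for which both $(r^-,s]$ and $(s,r^+]$ are narrow.
\end{lemma}

\begin{proof}
Fix the labels of some witness of length $n$.
Among the witnesses with these labels, keep those with the largest number of distinct atoms.
To each of them associate the sequence whose $j$-th entry is the index, counted from below, of the slot of the first $j-1$ atoms that contains the $j$-th atom.
Let $w$ maximise this sequence lexicographically.

\emph{Perturbations.}
Let $a_1,\dots,a_m$ be the distinct atoms of $w$ in order of first occurrence, let $C_i$ be the set of positions of $a_i$, and put $a_0=\infty$.
The \emph{parent} of $i\ge1$ is the index of the least element of $\{a_0,\dots,a_{i-1}\}$ above $a_i$.
This defines a tree with root $0$.
Let $C_i^*$ be the union of the $C_j$ over the subtree of $i$.

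Choose signs $\epsilon_i\in\{-1,1\}$, with $\epsilon_i=-1$ for the children of $0$.
Put $b_0=0$ and $b_i=b_p+\epsilon_i3^{-i}$, where $p$ is the parent of $i$.
Then $b_i$ is an immediate neighbour of $b_p$ among $b_0,\dots,b_i$, on the side given by $\epsilon_i$.
Choose also, for each $i$, an ordered partition $\omega_i$ of $C_i$ whose first part contains $\min C_i$.
Let $w^{\epsilon,\omega}$ have the labels of $w$ and carry the atom $b_i+t\eta$ on the $t$-th part of $\omega_i$, where $\eta>0$ is a fixed, sufficiently small rational.
Its \emph{weight} is $\prod_i\epsilon_i(-1)^{|\omega_i|}$, where $|\omega_i|$ is the number of parts.

If every $\epsilon_i$ is $-1$ and every $\omega_i$ has one part, then $w^{\epsilon,\omega}$ is in the orbit of $w$.
No other perturbation is a witness.
Indeed, if some $\omega_i$ has several parts, there are more distinct atoms than in $w$.
Otherwise the first index with $\epsilon_i=1$ makes the sequence of slots lexicographically larger.
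So the total weight of the accepted perturbations is different for the two initial configurations.

\emph{A single run.}
The \emph{symbolic run} on a word is the sequence of orbits of the tops met in the run, including the last one, where a top that reads a letter is taken together with that letter.
For each such orbit, fix from where the move copies each register.
Then along a symbolic run every nonempty register holds the atom of a definite position.
Call two positions \emph{adjacent} if at some moment both are present in the top or in the current letter.
Whether a word with the given labels follows the symbolic run depends only on the comparisons between adjacent positions.
Every word follows exactly one symbolic run from each initial configuration, and this run determines acceptance.
Hence there is a symbolic run such that the perturbations following it have nonzero total weight.
We fix this run and its adjacency graph, and prove two facts.

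(i) \emph{Each $C_i$ is connected.}
Suppose that $C_i$ splits into nonempty sets $C'\ni\min C_i$ and $C''$ with no edge between them.
Consider the first part of $\omega_i$ that meets $C''$.
If it also meets $C'$, split it into its $C'$-part followed by its $C''$-part.
Otherwise it is not the first part, and we merge it with its predecessor, which lies in $C'$.
This is an involution.
It negates the weight and preserves all comparisons between adjacent positions.
So the total weight is zero, a contradiction.

(ii) \emph{If $i$ has parent $p\ne0$, then an edge joins $C_i^*$ to $C_p$, or to $C^*_{i'}$ for some child $i'>i$ of $p$.}
The sign of $b_j-b_l$ is decided by the least index that is an ancestor of exactly one of $j,l$, where every index counts as its own ancestor.
So changing $\epsilon_i$ affects only comparisons between $C_i^*$ and the listed sets.
If there is no such edge, changing $\epsilon_i$ is again an involution that makes the total weight zero.

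By (i), (ii), and induction on its size, the set $C_p\cup\bigcup_{i}C^*_i$ is connected whenever $p\neq0$ and $i$ ranges over the children of $p$ above some threshold.

\emph{Intervals with a small cover are narrow.}
Suppose that $K_0$ positions cover all edges between an interval $(t_1,t_2]$ and its complement.
For a time $t$, let $W_t=\at w(0,t]$.
The \emph{foot} at time $t$ of $a\in W_t\cup\{\infty\}$ consists of $a$ and the open slot of $W_t$ immediately below $a$.
The positions in the foot of $a_p$, other than those up to $t$ with a different atom, form the set $C_p\cup\bigcup_i C_i^*$, where $i$ ranges over the children of $p$ that first occur after $t$.
We call this set the $t$-\emph{component} of $a_p$.
The $t$-components partition the positions, and all except that of $\infty$ are connected.

A $t_1$-component other than that of $\infty$ contains a position up to $t_1$.
If it meets the interval, it therefore contains a position of the cover.
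So the atoms of the interval lie in the feet at time $t_1$ of a set $\Theta_1$ consisting of $\infty$ and at most $K_0$ atoms.
In the same way, at most $K_0$ atoms that first occur in the interval have a $t_2$-component reaching beyond $t_2$; let $\Theta_2$ be their set.
Let $\Theta$ consist of the atoms in $\Theta_1\cup\Theta_2$, the predecessors in $W_{t_1}$ of the elements of $\Theta_1$, and the predecessors in $W_{t_2}$ of the elements of $\Theta_1\cup\Theta_2$.
Then $|\Theta|\le K$.

An open slot of $\Theta$ that contains an atom of the interval is contained in an open slot of $W_{t_1}$, so it contains no earlier atom.
Now let $a$ occur after $t_2$, and let it lie in the foot of $a'$ at time $t_2$.
If $a'\in\Theta_1\cup\Theta_2$, then either $a\in\Theta$ or the slot of $\Theta$ containing $a$ is disjoint from $W_{t_2}$.
Otherwise $a'\in W_{t_1}\setminus\Theta_1$, and $a$ lies in the foot of $a'$ at time $t_1$, which contains no atom of the interval.
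So $a$ shares no open slot of $W_{t_1}$ with an atom of the interval, and therefore no open slot of $\Theta$.
Thus $\Theta$ is a separator.

\emph{Choice of the intervals.}
Let $\hgt(t)$ be the height of the symbolic run after $t$ letters and the subsequent silent moves.
Let $s$ minimise $\hgt$ on $[r,r']$.
Let $r^-$ be the last time up to $r$ with $\hgt(r^-)\le\hgt(s)$, which exists since $\hgt(0)=1$.
Let $r^+$ be the first time after $s$ with $\hgt(r^+)<\hgt(s)$, or $n$ if there is none.

The top at time $r^-$ does not exit during $(r^-,s]$.
At time $s$ it has become a head with at most $d$ cells, since $\hgt(s)\le\hgt(r^-+1)<\hgt(r^-)+d$ if $r^-<s$.
So every edge leaving $(r^-,s]$ contains a position held in this top or in this head, and there are at most $K_0$ such positions.
Similarly, every edge leaving $(s,r^+]$ contains a position held in the top at time $s$ or in its exit state.
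Both intervals are therefore narrow.
\end{proof}

From now on $w$ is the witness given by Lemma~\ref{lem:narrow}.

\subsection*{(B) The two runs are balanced}

A pair of configurations is \emph{critical at time $r$} if their languages agree on words shorter than $n-r$ and differ on $w(r,n]$.
Pairs that are critical at different times lie in different orbits.

\paragraph{Phases.}
We divide time into \emph{phases}.
A phase starts at a time $t$ with a pair that is critical at $t$, and the first phase starts at time $0$ with the initial configurations.
Both sides of the pair read $w$ from position $t+1$ on, and so the pair stays critical.
The \emph{call} made by a side at time $r$ \emph{returns} at the first later time when the height of this side is smaller than at $r$.
The time $r$ is \emph{fast} for the side if this happens within $M$ letters, and \emph{slow} otherwise.
The times $0$ and $n$ are always slow.
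While all times are fast, the height falls below its current value within every $M$ letters.
So such a stretch lasts at most $M$ times its initial height, and the height never rises by more than $dM$ during it.

Take the first time from $t$ on that is slow for some side.
Call this side the \emph{follower} $T$, choosing arbitrarily if both qualify, and call the other side the \emph{pivot} $U$.
We write $T(r)$ and $U(r)$ for their configurations at time $r$.
The phase ends at the first time $t'$ when a call made by $T$ at a slow time returns, and its \emph{marks} are the slow times of $T$ in $[t,t')$.
If there is no such $t'$, the phase is the last one, and its marks are the slow times of $T$ in $[t,n]$.

One letter after a mark, the height of $T$ has grown by at most $d-1$.
From then on it falls within every $M$ letters, as long as times are fast.
Hence every mark other than $n$ is followed, within $D$ letters, by another mark or by the end of the phase.

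Suppose the phase is not the last, and let $s$ be its last mark.
Since calls are nested, the call at $s$ returns at $t'$.
So $u=w(s,t']$ is an exit word of the top of $T(s)$, and $M<|u|\le D$.
Let $v$ be the shorter exit word from Lemma~\ref{lem:short}.
Then $T(s)\cdot v=T(t')$.
Therefore $U(s)\cdot v$ agrees with $T(t')$ on all words shorter than $n-s-|v|$, and these include all words of length at most $n-t'$.
It follows that
\begin{equation}
\label{eq:balance}
\bigl(U(s)\cdot v,\ U(s)\cdot u\bigr)\ \text{ is critical at time }t'.
\end{equation}
The next phase starts with this pair.

\paragraph{The pivot path.}
Both configurations in \eqref{eq:balance} are reached from $U(s)$.
So there is a single run, the \emph{pivot path}, that starts in an initial configuration and visits $U(r)$ for every mark $r$ of every phase.
Between consecutive marks $r<r'$ it reads a word of length at most $D$, possibly followed by a stretch of fast times.
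Put $R=2dD$.
On this segment the path reads only atoms of $w(r,r']$, and its height never rises by more than $R$ from one moment to a later one.

The next lemma says that the pivot can neither climb nor stay low for long within one phase.

\begin{lemma}
\label{lem:phase}
For every $b$ one can compute $\nu=\nu(b)$ such that no phase has marks $r_0<\dots<r_\nu$ and levels $0\le\lambda_0\le\dots\le\lambda_\nu$ with the following property.
For each $i$, the pivot has height at most $\lambda_i+b$ at time $r_i$, and height greater than $\lambda_i$ throughout $[r_i,r_\nu]$.
\end{lemma}

\begin{proof}
Let $G_i$ be the top of $T(r_i)$, and let $H_i$ be the head of $U(r_i)$ above level $\lambda_i$.
Neither of them exits until time $r_\nu$.
Use two copies of $\X$, so that a pair of words of cells determines a valuation.
Let $N$ exceed the rank of this set of variables for all $S$ with $|S|\le(b+3)k$.
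For computably large $\nu$, some $N+1$ of the pairs $(G_i,H_i)$ lie in one orbit.
Renumber them $0,\dots,N$ and write $(G_i,H_i)=\alpha_i(G_0,H_0)$, with $\alpha_0$ the identity.
Put $S=\at(G_0,H_0)$.

Let $\V_h$ be defined by $\term{G_0,\varepsilon}\doteq_h\term{H_0,\varepsilon}$, where the two terms use different copies of $\X$.
This set is $\Aut_S$-invariant.
The word $w(r_{i-1},r_i]$ leads from $(G_{i-1},H_{i-1})$ to a pair $(G_i\beta_i,H_i\beta_i')$.
Let $B_i$ be the substitution that applies $\alpha_{i-1}$, then $\hat\beta_i$ and $\hat\beta_i'$ to the respective copies, and then $\alpha_i^{-1}$.
If the valuation of a pair of words of cells is in $\V_h$, then its image under $B_i$ is the valuation of a pair of words of cells, and it is in $\V_{h-(r_i-r_{i-1})}$.

The valuation $\tau$ given by the stacks below $G_0$ and $H_0$ is in $\V_{n-r_0}$.
Omitting one of the $B_i$ saves at least one letter.
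So the hypothesis of Lemma~\ref{lem:elim} holds for $\V_{n-r_N+1}$ and the list $B_N,\dots,B_1$.
Its conclusion says that $T(r_N)$ and $U(r_N)$ agree on words of length $n-r_N$, which contradicts criticality.
\end{proof}

\subsection*{(C) A high stack has a thin repetitive part}

We need a combinatorial lemma.
Fix $b\in\N$ and a computable sequence of finite sets of \emph{colours}, one set for each length.
A \emph{profile} of length $m$ consists of natural numbers $\phi(0),\dots,\phi(m)$ with $\phi(0)=0$ and $\phi(j+1)\le\phi(j)+b$, together with a colour of length $j'-j$ for each \emph{window} $[j,j']$, $0\le j\le j'\le m$.
The window is \emph{safe} if $\phi(i)\ge\phi(j)$ for all $i\in[j,j']$.

\begin{lemma}[Recurrence]
\label{lem:rec}
For every $N$ one can compute $m$ such that every profile of length $m$ has an index $j$ and numbers $0\le\ell_0<\dots<\ell_N$ with the following properties.
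The window $[j,j+\ell_N]$ is safe, and for $1\le i\le N$ the windows $[j,j+\ell_{i-1}]$ and $[j+\ell_i-\ell_{i-1},\,j+\ell_i]$ have the same colour.
\end{lemma}

\paragraph{The stair.}
Suppose that at some mark the pivot has height greater than $(m+1)R$, where $m$ will be fixed in step (D).
Cut off the pivot path at this mark.
For $0\le j\le m+1$, let $r_j$ be the first mark from which on the path stays at height greater than $jR$.
By the bound on rises, the height at $r_j$ is at most $(j+1)R$.
So $0=r_0<r_1<\dots<r_{m+1}$, and the pivot at time $r_j$ is
\[
H_j\sigma_j,\qquad\text{with}\quad \sigma_{j+1}=\beta_j\sigma_j ,
\]
where the head $H_j$ has at most $R$ cells, $\sigma_j$ has $jR$ cells, and $\beta_j$ has $R$ cells.
Let $G_j$ be the top of the follower at time $r_j$.
The path does not inspect $\sigma_j$ after $r_j$, so
\begin{equation}
\label{eq:flow}
\at\beta_j\cup\at H_{j+1}\ \subseteq\ \at H_j\cup\at w(r_j,r_{j+1}].
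\end{equation}
Let $P_j$ be the set of atoms of $\sigma_j,H_0,\dots,H_j$, and put $e=(2R+1)k$.
Then $P_0$ is empty, and $P_{j+1}$ extends $P_j$ by at most $e$ atoms, all from $w(r_j,r_{j+1}]$.
For $j\le m$ define
\[
\phi(j)=\#(P_j;\at w(r_j,n])-1 .
\]
We have $\phi(0)=0$ and $0\le\phi(j+1)\le\phi(j)+2e$.

Let $I(j,j')$ be the list of those slots of $P_j$ that meet $\at H_j\cup\at w(r_j,r_{j'}]$.
We use the same notation for their union.
By \eqref{eq:flow}, for $j\le i\le i'\le j'$ we have
\begin{equation}
\label{eq:nest}
I(i,i')\subseteq I(j,j'),\qquad \at H_i\subseteq I(j,j'),\qquad \at\beta_i\subseteq I(j,j')\ \text{ if } i<j'.
\end{equation}
Put $K_*=5K+2e+1+(R+1)k$.
The next lemma is the only place where narrowness is used.

\begin{lemma}
\label{lem:thin}
If $[j,j']$ is safe, then $I(j,j')$ has at most $K_*$ slots.
\end{lemma}

\begin{proof}
The head $H_j$ accounts for at most $(R+1)k$ slots, so we may assume $j<j'$.
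Apply Lemma~\ref{lem:narrow} to $r_j\le r_{j'}$, obtaining $r^-$, $s$, and $r^+$.
Write $P=P_j$.
The atoms of $P$ occur before the narrow interval $(s,r^+]$.
So each slot of its separator that meets $\at w(s,r_{j'}]$ lies within one slot of $P$, and $\#(P;\at w(s,r_{j'}])\le2K+1$.

It remains to bound $\#(P;W)$ for $W=\at w(r_j,s]$.
Put $W'=\at w(s,n]$, and let $\Theta$ be a separator of $(r^-,s]$.
No open slot of $\Theta$ meets both $W$ and $W'$.
Hence every slot of $P$ that meets both contains an atom of $\Theta$, which gives
\[
\phi(j)+1=\#(P;W\cup W')\ \ge\ \#(P;W)+\#(P;W')-K .
\]
For the same reason, two atoms of $W'$ that share a slot of $P\cup\Theta$ share a slot of $P\cup W$.
Choose $i$ with $j\le i<j'$ and $r_i\le s\le r_{i+1}$.
At most $e$ atoms of $P_{i+1}$ lie outside $P\cup W$, so
\[
\phi(i+1)+1\ \le\ \#(P\cup W;W')+2e\ \le\ \#(P\cup\Theta;W')+2e\ \le\ \#(P;W')+2K+2e .
\]
Safety gives $\phi(i+1)\ge\phi(j)$, and hence $\#(P;W)\le3K+2e$.
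\end{proof}

The \emph{data} of a window $[j,j']$ is the tuple of the $G_i$ and $H_i$ for $j\le i\le j'$, the $\beta_i$ for $j\le i<j'$, and the lists $I(i,i')$ for $j\le i\le i'\le j'$.
Slots are given by their endpoints, and lists with more than $K_*$ slots are replaced by a blank.
The \emph{colour} of the window is the orbit of its data.
There are finitely many colours of each length, so the stair determines a profile of length $m$.

\subsection*{(D) The pivot has bounded height}

\paragraph{The equations of a step.}
Put $c=\nu(R)$.
By Lemma~\ref{lem:phase}, the marks $r_i$ and $r_{i+c}$ belong to different phases.
For $i+c\le m$ and $h\in\N$, let $\V_i^h$ be the solution set of all equations
\[
\term{H_i\cdot y,\,u}\ \doteq_{h-|yu|}\ \term{H_i\cdot y,\,v},
\]
where the words $y,u,v$ satisfy the following conditions:
\begin{itemize}
\item all their atoms lie in $I(i,i+c)$;
\item neither $G_i$ nor $H_i$ exits on $y$;
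\item $u$ and $v$ are exit words of the top of $G_i\cdot y$ with the same exit state, and $|v|<|u|\le D$.
\end{itemize}
The first condition matters because $G_i$ may hold atoms from deep in the stack, over which we have no control.
It makes the system independent of their exact values.

\begin{lemma}
\label{lem:goal}
We have $\tau_{\sigma_i}\in\V_i^h$ for $h\le n-r_i$, but not for $h=n-r_i+1$.
\end{lemma}

\begin{proof}
Let $T$ and $U=H_i\sigma_i$ be the follower and the pivot at time $r_i$.
In $\tau_{\sigma_i}$, the two sides of an equation denote $L(U\cdot yu)$ and $L(U\cdot yv)$.
We have $T\cdot yu=T\cdot yv$ and $L(T)\approx_{n-r_i}L(U)$, which gives the first claim.

For the second, note that the phase of $r_i$ ends at a time $t'\le r_{i+c}$.
Let $s$ be its last mark, let $y=w(r_i,s]$, and take $u$ and $v$ from \eqref{eq:balance}.
These words satisfy the three conditions; for $v$ we use $\at v\subseteq\at u$.
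For $h=n-r_i+1$ their equation has horizon $n-t'+1$, so it fails by \eqref{eq:balance}.
\end{proof}

\begin{lemma}
\label{lem:height}
One can compute $m$ such that the pivot has height at most $(m+1)R$ at every mark.
\end{lemma}

\begin{proof}
Let $N$ exceed the rank of $\X$ for all $S$ with $|S|\le2K_*$.
Let $m$ be given by Lemma~\ref{lem:rec} for the number $c+(K_*+1)(N+1)$, the increment $2e$, and the colours of step (C).
Suppose that the pivot gets higher than $(m+1)R$, and apply the lemma to the profile of the stair.
Discard the first $c$ of the numbers $\ell_i$, so that the remaining ones are at least $c$.
The lists $I(j,j+\ell_i)$ grow with $i$ and have at most $K_*$ slots, by Lemma~\ref{lem:thin}.
So $N+1$ consecutive ones are equal.
After renumbering, we have $c\le\ell_0<\dots<\ell_N$ and
\[
I=I(j,j+\ell_0)=\dots=I(j,j+\ell_N).
\]
Put $p_i=\ell_i-\ell_{i-1}$.
Since the colours agree, some automorphism $\alpha_i$ maps the data of $[j,j+\ell_{i-1}]$ to the data of its translate by $p_i$.
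In particular $\alpha_i(I)=I(j+p_i,j+\ell_i)$, so $\alpha_i(I)\subseteq I$ by \eqref{eq:nest}.
Define
\[
\tau=\tau_{\sigma_j},\qquad B_i=\alpha_i^{-1}\,\hat\beta_{j+p_i-1}\cdots\hat\beta_{j}.
\]

\emph{Products of the $B_i$ describe steps of the stair.}
For $J=\{i_1<\dots<i_r\}\subseteq\{1,\dots,N\}$ put
\[
B_J=B_{i_1}\cdots B_{i_r},\qquad \alpha_J=\alpha_{i_r}\cdots\alpha_{i_1},\qquad p_J=p_{i_1}+\dots+p_{i_r}.
\]
We claim that $\alpha_J$ maps the data of $[j,j+\ell_{i_1-1}]$ to the data of its translate by $p_J$, and that
\begin{equation}
\label{eq:copy}
B_J\tau=\alpha_J^{-1}\tau_{\sigma_{j+p_J}} .
\end{equation}
For empty $J$ we read $i_1-1$ as $N$, and the claim is trivial.
Otherwise let $J'=J\setminus\{i_1\}$.
By induction, $\alpha_{J'}$ translates the data of $[j,j+\ell_{i_1}]$ by $p_{J'}$.
This gives the first part.
It also shows that $\alpha_{J'}$ maps $\beta_{j+p_{i_1}-1}\cdots\beta_j$ to the word of cells that extends $\sigma_{j+p_{J'}}$ to $\sigma_{j+p_J}$, which gives \eqref{eq:copy}.

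Put $h=n-r_{j+p_1+\dots+p_N}+1$.
The set $\V_i^h$ is determined equivariantly by $G_i$, $H_i$, and $I(i,i+c)$.
Since $c\le\ell_0$, it follows that $\alpha_J\V_j^h=\V^h_{j+p_J}$.
By \eqref{eq:copy} and Lemma~\ref{lem:goal},
\begin{equation}
\label{eq:proper}
B_J\tau\in\V_j^h\quad\text{if and only if}\quad J\ne\{1,\dots,N\}.
\end{equation}

\emph{Inserting automorphisms changes nothing.}
Let $S$ be the set of finite endpoints of the slots in $I$, so that $|S|\le2K_*$.
Let $O$ be the group of automorphisms that fix $I$ pointwise.
We make three observations.
\begin{enumerate}
\item If $o\in O$ and $g\in\Aut_S$, then $goB_J\tau=o'B_J\tau$ for some $o'\in O$.
Indeed, $\alpha_J$ maps the open slots in $I$ to open slots of $P_{j+p_J}$, and these contain no atom of $\sigma_{j+p_J}$.
So, by \eqref{eq:copy}, $oB_J\tau$ is the valuation of a word of cells with no atom in an open slot of $I$.
Let $g'$ agree with $g$ on these slots and be the identity elsewhere.
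Then $g'$ is an automorphism that fixes this valuation, and $g\in Og'$.
\item If $o\in O$, then $B_io=o'B_i$ for some $o'\in O$.
Indeed, $o$ fixes $\beta_j,\dots,\beta_{j+p_i-1}$ by \eqref{eq:nest}, so it commutes with their substitutions.
We take $o'=\alpha_i^{-1}o\alpha_i$, which is in $O$ because $\alpha_i(I)\subseteq I$.
\item The set $\V_j^h$ is $O$-invariant.
Indeed, every $o\in O$ fixes $H_j$ and all words over $I(j,j+c)$, so it fixes each equation of the system.
\end{enumerate}
By the first two observations and induction on $r$, every valuation $g_0B_{i_1}g_1\cdots B_{i_r}g_r\tau$ with $g_0,\dots,g_r\in\Aut_S$ has the form $oB_J\tau$ with $o\in O$.
If $r<N$, it belongs to $\V_j^h$ by \eqref{eq:proper} and the third observation.
Thus the hypothesis of Lemma~\ref{lem:elim} holds for the definable invariant set $\V=\bigcap_{g\in\Aut_S}g\V_j^h$.
We conclude that $B_1\cdots B_N\tau\in\V\subseteq\V_j^h$, contradicting \eqref{eq:proper}.
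\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $b=(m+1)R$ be the bound from Lemma~\ref{lem:height}.
By Lemma~\ref{lem:phase} with all levels equal to $0$, each phase has at most $\nu(b)$ marks.
By \eqref{eq:balance}, each phase starts with configurations of height at most $b+dD$, so it reaches its first mark within $M(b+dD)$ letters.
Hence it lasts at most $M(b+dD)+D\nu(b)$ letters.
The starting pairs of different phases are critical at different times, so they lie in different orbits.
The number of phases is therefore at most the number of orbits of pairs of configurations of height at most $b+dD$.
The product of these two bounds is a computable bound on $n$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Maintaining the integer parts}

\begin{proof}[Proof of Lemma~\ref{lem:table}]
Residues are stored with their clocks, so only the truncated differences need attention.
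Add a stack clock $z_0$ that every push initialises to $0$.
The control keeps the current table and, for each global clock, a flag telling whether the clock has been reset since the topmost entry was pushed.

An increment of $\floor t$ adds one to the nonnegative differences $\iota(0)-\iota(x)$ and changes no other difference.
A reset of $x$ copies the entries of $0$ to $x$ and raises the flag of $x$.
A push saves the table and the flags in the new stack entry and clears the flags.
It obtains the table entries of each new clock $z$ from those of $f(z)$.

At a pop we need the differences involving the uncovered stack clocks.
Those between two such clocks are in the saved table.
So is $\iota(x)-\iota(z)$ for an uncovered $z$ and an unflagged global clock $x$.
If $x$ is flagged or is the constant $0$, then
\[
\iota(x)-\iota(z)=\bigl(\iota(x)-\iota(z_0)\bigr)+\bigl(\iota(z_0)-\iota(z)\bigr),
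\]
where $z_0$ belongs to the popped entry.
The first summand is in the current table.
The second is the difference between $0$ and $z$ in the saved table.
Both are nonnegative, so their truncations determine the truncation of the sum.
The new flags are the disjunctions of the current and the saved ones.
\end{proof}

\subsection{Normal form and short exit words}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
The silent moves from a top use only the atoms of this top, so they form a run of an ordinary deterministic \PDA.
We can therefore compute, for each orbit of silent tops, whether this run exits, stops in a head with a reading top, or is infinite.
In the first case we replace the move by one that exits at once, in the same state.
In the second case we declare the top reading, and give it the acceptance status and the moves of the head that is reached.
In the third case we declare it reading and rejecting, with all moves leading to a rejecting sink.
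Languages do not change.
There are finitely many orbits, so the number of cells produced by a move is bounded.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
For a given $M$ the property concerns finitely many orbits, so it is decidable.
It thus suffices to show that it holds for all large $M$.
Call an exit word $u$ \emph{reduced} if no shorter exit word of the same top, with the same exit state, uses only atoms of $u$.
Suppose there are reduced words $u_1,u_2,\dots$ of strictly increasing lengths.
After passing to a subsequence and applying automorphisms, they all have the same top $H$ and the same exit state $p$.
For each slot of $S=\at(H,p)$, count the distinct atoms of $u_i$ in that slot.
By Dickson's lemma there are $i<j$ such that each count for $u_i$ is at most the corresponding count for $u_j$.
Then some $g\in\Aut_S$ maps $\at u_i$ into $\at u_j$, and $g(u_i)$ shows that $u_j$ is not reduced.
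So reduced words have bounded length.
\end{proof}

\subsection{Recurrence}

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
Consider infinite profiles.
Since $0\le\phi(i)\le bi$ and the colour sets are finite, they form a compact space in the product topology.
Write $y\preceq x$ if for every $\ell$ there is $j\ge1$ such that $y$ on $[0,\ell]$ agrees with $x$ on $[j,j+\ell]$.
Agreement means that $\phi_y(i)=\phi_x(j+i)-\phi_x(j)$ for $i\le\ell$, and that corresponding subwindows have the same colours.
The relation $\preceq$ is transitive, and the set ${\downarrow}x=\{y\mid y\preceq x\}$ is closed.
This set is also nonempty.
Indeed, $\phi_x$ takes values in $\N$, so infinitely many $j$ satisfy $\phi_x(i)\ge\phi_x(j)$ for all $i\ge j$.
Shifting $x$ by such a $j$ and subtracting $\phi_x(j)$ gives a profile, and every accumulation point of this sequence of profiles is in ${\downarrow}x$.

Fix $x$, and consider the sets ${\downarrow}y$ with $y\preceq x$.
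By compactness, a chain of such sets has a common element $y'$, and ${\downarrow}y'$ is contained in all of them.
By Zorn's lemma one of these sets is minimal.
Any element $y$ of a minimal set generates the same set, so $y\preceq y$, and also $y\preceq x$.
Put $\ell_0=0$.
Given $\ell_{i-1}$, choose $p\ge1$ such that $y$ on $[0,\ell_{i-1}]$ agrees with $y$ on $[p,p+\ell_{i-1}]$, and put $\ell_i=p+\ell_{i-1}$.
The window $[0,\ell_N]$ of $y$ has the required properties, and it is copied in $x$.

So every infinite profile contains the required pattern.
By K\"onig's lemma there is $m$ such that every profile of length $m$ contains it.
There are finitely many profiles of each length, so $m$ can be found by exhaustive search.
\end{proof}

\end{document}
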